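# The Largest Decoherence-Free Subspaces for Few-Body Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $N$ qubits dephase collectively, a fraction of order $N^{-1/2}$ of their Hilbert space is decoherence-free. We show that no extensive few-body interaction does essentially better. Suppose the environment couples to a $k$-local operator that has nonzero $k$-body terms on $r$ disjoint sets of qubits. Then every decoherence-free subspace or noiseless subsystem has dimension at most $C_k\,2^N r^{-1/2}(4+\ln r)^{k-1/2}$. For one- and two-body couplings we obtain the optimal order $2^N r^{-1/2}$. No assumption is made about geometry, symmetry, commutativity, or coupling strengths. The same bounds hold for the level degeneracy of any local Hamiltonian, and they extend the polynomial Littlewood–Offord inequality to noncommuting spins.

## 1. Introduction

A quantum system loses coherence between those states that its environment can tell apart [1–3]. Quantum information can therefore be protected passively, by storing it in states that all look alike to the environment. This is the idea behind *decoherence-free subspaces* (DFSs) [4–6] and *noiseless subsystems* [7,8]. How much of Hilbert space can be protected in this way?

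The standard example, worked out in Sec. 5.1 of Schlosshauer's review [3], is collective dephasing. The environment monitors one component of the total spin, and the largest DFS encodes

$$\log_2\binom{N}{\lfloor N/2\rfloor}=N-\tfrac12\log_2N+O(1) \tag{1}$$

qubits. Other symmetric couplings have been treated by representation theory [8,9]. Such calculations leave open whether an engineered interaction, with many-body terms and finely tuned coefficients, could avoid the deficit of $\frac12\log_2N$ qubits.

For couplings that are diagonal in the computational basis, this is the *Littlewood–Offord problem* of bounding the probability that a polynomial in random signs takes a given value. Erdős solved the linear case [10]. For polynomials of degree $k$ with $r$ disjoint monomials of that degree, Meka, Nguyen, and Vu obtained the bound $r^{-1/2}$ up to slowly growing factors [11]. Kwan and Sauermann found the optimal order for $k=2$ [12]. The optimal order for every $k$ appears in a recent paper by Grebennikov [13], who credits the argument to GPT-6 Pro, and it also follows from Ref. [14].

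For noncommuting terms, Berry–Esseen theorems [15] limit degeneracies when the operator is short-ranged on a lattice, with bounded terms and extensive variance. We know of no comparable result for general few-body operators. The classical proofs do not transfer, because they also bound the number of eigenvalues in a small interval, and we will see that this stronger statement is false for quantum spins. Here we prove the degeneracy bound in general. It is optimal for $k\le2$, and optimal up to a power of $\ln r$ for $k\ge3$.

Section 2 states the result and gives examples. Section 3 reduces it to a problem about raising operators. Section 4 proves the bound for arbitrary $k$, and Sec. 5 removes the logarithm for one- and two-body couplings. We conclude in Sec. 6.

## 2. Basic formalism and concepts

### 2.1. Passive protection and degeneracy

Let the interaction Hamiltonian be $H_{\rm int}=\sum_\alpha S_\alpha\otimes E_\alpha$. A noiseless subsystem of dimension $D$ is the first factor of an invariant subspace $\mathbb C^D\otimes\mathbb C^{D'}$ on which each $S_\alpha$ acts as $I\otimes M_\alpha$. A DFS is the case $D'=1$.

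Any linear combination $S$ of the $S_\alpha$ acts there as $I\otimes M$. Since $M$ has an eigenvector,

$$D\le\max_{\lambda\in\mathbb C}\dim\ker(S-\lambda). \tag{2}$$

Write $S=\sum_TS_T$, where $S_T$ collects the Pauli strings whose support is exactly $T$. We call $S$ *$k$-local* if $S_T=0$ whenever $|T|>k$.

**Theorem.** *Let $k,r\ge1$, and let $S$ be a $k$-local operator on $N$ qubits, not necessarily Hermitian. Suppose that $S_{T_1},\dots,S_{T_r}\neq0$ for pairwise disjoint sets $T_a$ of size $k$. Then, for every $\lambda\in\mathbb C$,*

$$\dim\ker(S-\lambda)\le C_k\,\frac{(4+\ln r)^{k-1/2}}{\sqrt r}\,2^N, \tag{3}$$

*where $C_k$ depends only on $k$. If $k\le2$, there is an absolute constant $C$ such that*

$$\dim\ker(S-\lambda)\le C\,\frac{2^N}{\sqrt r}. \tag{4}$$

We call a coupling *extensive* if $r$ is proportional to $N$. By Eq. (2), such a coupling protects at most $N-\frac12\log_2N+O(\log\log N)$ qubits, and the last term is $O(1)$ when $k\le2$. Thus the deficit in Eq. (1) cannot be avoided.

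### 2.2. Three simple examples

*The power of $r$ is optimal.* The operator $\bigl(\sum_{i\le kr}\sigma_z^{(i)}\bigr)^k$ satisfies the hypothesis. By Eq. (1), it has an eigenspace whose dimension is at least of order $2^N/\sqrt{kr}$.

*The disjoint terms must have the highest order.* The operator $(I+\sigma_z^{(1)})\sum_{i>1}\sigma_z^{(i)}$ has $N-1$ disjoint one-body terms, yet it annihilates half of Hilbert space. Here $k=2$ and $r=1$.

*Eigenvalues may cluster.* For diagonal $S$ whose $r$ disjoint coefficients have modulus at least one, only a fraction $O_k(r^{-1/2})$ of the eigenvalues lie in $[-1,1]$ [13]. Now put $J=\sum_{i=1}^n\sigma_z^{(i)}$, add a qubit labeled $0$, and consider

$$S=J^2+\sqrt\Delta\,\sigma_x^{(0)}J+\Delta\,|1\rangle\langle1|^{(0)},\qquad\Delta>0 .$$

This operator is 2-local, and each $\sigma_z^{(i)}\sigma_z^{(j)}$ with $1\le i<j\le n$ has coefficient 2. On the sector $J=m$ it is a $2\times2$ matrix with determinant $m^4$ and larger eigenvalue at least $\Delta$. Hence half of all eigenvalues lie in $[0,n^4/\Delta]$, an arbitrarily short interval. A proof of the theorem must therefore distinguish exact from approximate degeneracy.

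### 2.3. Notation

We write $\tau$ for the normalized trace and $\|A\|_q=[\tau (A^\dagger A)^{q/2}]^{1/q}$. The relation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $k$.

On qubit $i$, let $x_i=|1\rangle\langle0|$ and $z_i=[x_i,x_i^\dagger]$. Products over a set $T$ are denoted by $x_T$ and $z_T$. A *form of degree $j$* is an operator $g=\sum_{|T|=j}c_Tx_T$. Its coefficient norm and its derivatives are

$$|g|^2=\sum_T|c_T|^2,\qquad g_U=\sum_{T\supseteq U}c_Tx_{T\setminus U},\qquad g_i=g_{\{i\}} .$$

All forms commute, and $g_U$ acts trivially on the qubits in $U$.

We will use quantum hypercontractivity [16]: a Hermitian $j$-local operator obeys $\|A\|_q\le(q-1)^{j/2}\|A\|_2$ for $q\ge2$. Applied to the Hermitian and anti-Hermitian parts of a form, this gives

$$\|g\|_q\le2q^{j/2}|g|. \tag{5}$$

## 3. Reduction to raising operators

The dimension of a kernel is unchanged by similarity transformations and by multiplication with nonzero scalars. It cannot decrease when we pass to a limit. We use this freedom to eliminate any hierarchy of coupling strengths.

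### 3.1. Extracting the leading terms

The functionals $A\mapsto\langle1|uAu^\dagger|0\rangle$, with $u$ unitary, span the dual of the space of traceless $2\times2$ matrices. Indeed, a matrix annihilated by all of them has every vector as an eigenvector and is therefore a scalar.

Taking tensor products, we find single-qubit unitaries on $T_a$ that make the coefficient of $x_{T_a}$ nonzero when $S$ is expanded in products of $I,x_i,x_i^\dagger,z_i$. Since the sets $T_a$ are disjoint, this can be done for all $a$ at once.

Next, conjugate each qubit in $V=\bigcup_aT_a$ by $\mathrm{diag}(1,t)$. This multiplies $x_i$ by $t$ and $x_i^\dagger$ by $t^{-1}$, and leaves $z_i$ unchanged. Dividing by $t^k$ and letting $t\to\infty$ turns $S-\lambda$ into $f\otimes I$, where

$$f=\sum_{T\subseteq V,\ |T|=k}c_Tx_T,\qquad c_{T_a}\ne0\ \text{ for all }a .$$

We now discard the qubits outside $V$.

### 3.2. Balancing the qubits

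The next step is a scaling argument of Kempf–Ness type [17]. Consider all forms obtained from $f$ by substituting $x_i\mapsto e^{\theta_i}x_i$ with real $\theta_i$ and normalizing to $|f|=1$. The closure of this set is compact, so $\prod_a|c_{T_a}|^2$ attains a positive maximum on it. Replace $f$ by a maximizer.

The closure is invariant under further scalings. Hence the logarithmic derivative of the product with respect to $\theta_i$, which equals $2-2r|f_i|^2$, must vanish. We conclude that

$$|f|=1,\qquad|f_i|^2=\frac1r\quad\text{for all }i\in V. \tag{6}$$

Let $P$ be the orthogonal projector onto $\ker f$, and set $P^\perp=I-P$ and $\mu=\tau(P)$. We have shown that

$$2^{-N}\dim\ker(S-\lambda)\le\mu. \tag{7}$$

It remains to bound $\mu$.

## 4. Interactions of arbitrary order

Our strategy is to show that if $\mu$ were large, the state $P/\mu$ would give $f^\dagger f$ nearly the same expectation value as the maximally mixed state does. This is impossible because $fP=0$. As in the classical problem [11,13], we begin by bounding a total influence of the individual sites.

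### 4.1. A sum rule for the kernel

Write $\delta A=[P,A]$. Cyclicity of the trace gives

$$\tau(P[A,B])=\tau(PAP^\perp BP)-\tau(PBP^\perp AP).$$

Since $\|\delta A\|_2^2=\|PAP^\perp\|_2^2+\|P^\perp AP\|_2^2$, the Cauchy–Schwarz inequality yields

$$|\tau(P[A,B])|\le\|\delta A\|_2\,\|\delta B\|_2. \tag{8}$$

Every form $g$ preserves $\ker f$, so $P^\perp gP=0$. The same identity then gives

$$\tau(P[g,g^\dagger])=\|P^\perp g^\dagger P\|_2^2=\|\delta g\|_2^2. \tag{9}$$

In particular, $\|\delta x_i\|_2^2=\tau(Pz_i)$.

Let $P'$ project onto the range of $f$. The range is also preserved by each $x_i$, so $\tau(P'z_i)\ge0$ for the same reason.

The operator $f$ raises the eigenvalue of $Z=\sum_iz_i$ by $2k$. Consequently $P$ and $P'$ commute with $Z$. Since $f$ maps $(\ker f)^\perp$ bijectively onto its range, counting dimensions in each eigenspace of $Z$ gives

$$\tau(P'Z)=\tau(P^\perp Z)+2k(1-\mu).$$

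Using $\tau(Z)=0$, we obtain the sum rule

$$\sum_i\|\delta x_i\|_2^2=\tau(PZ)\le2k. \tag{10}$$

Define $\beta_i=\|\delta x_i\|_2^2+1/r$ and $\beta_U=\sum_{i\in U}\beta_i$. Because $V$ has $kr$ elements, $\sum_i\beta_i\le3k$. The Leibniz rule gives $\|\delta z_i\|_2\le4\sqrt{\beta_i}$.

For a form $g$ of degree $j$, put

$$\nu(g)^2=\sum_i\beta_i|g_i|^2=\sum_T\beta_T|c_T|^2 .$$

Then $\nu(g)\ge r^{-1/2}|g|$ if $j\ge1$. Counting subsets gives

$$\sum_i|g_i|^2=j|g|^2,\qquad\sum_i\nu(g_i)^2=(j-1)\nu(g)^2,\qquad\sum_U\bigl[\beta_U|g_U|^2+\nu(g_U)^2\bigr]=2^j\nu(g)^2. \tag{11}$$

By Eq. (6),

$$\nu(f)^2\le3k/r. \tag{12}$$

### 4.2. Commutators with products of forms

Set $L=4+\ln r$. Let $u$ and $v$ be forms of degrees $a,b\le k$. Let $B$ be a product of operators $x_i$, $x_i^\dagger$, or $z_i$, one for each site of a set $U$ with $|U|\le k$. We claim that

$$\|\delta v\|_2\lesssim L^{b/2}\nu(v), \tag{13}$$

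$$\|\delta(u^\dagger Bv)\|_2\lesssim L^{(a+b)/2}\Bigl[\sqrt{\beta_U}\,|u||v|+\nu(u)|v|+|u|\nu(v)\Bigr]. \tag{14}$$

We first need a multiplication estimate. Split the singular value decomposition of a form $g$ of degree $j$ as $g=g'+g''$, where $g''$ contains the singular values exceeding $e^2\|g\|_L$. Then

$$\|g'\|_\infty\le e^2\|g\|_L,\qquad\|g''\|_4^4\le e^{-2(L-4)}\|g\|_L^4=r^{-2}\|g\|_L^4 .$$

Hölder's inequality and Eq. (5) imply, for any operator $A$,

$$\|gA\|_2\lesssim L^{j/2}|g|\bigl(\|A\|_2+r^{-1/2}\|A\|_4\bigr). \tag{15}$$

The same bound holds for $g^\dagger$ and for multiplication from the right.

Now Eq. (13) for $u$ and $v$ implies Eq. (14). To see this, expand

$$\delta(u^\dagger Bv)=(\delta u^\dagger)Bv+u^\dagger(\delta B)v+u^\dagger B\,\delta v$$

and apply Eq. (15) to each undifferentiated form. In the middle term we use $\|\delta B\|_2\lesssim\sqrt{\beta_U}$, $\|(\delta B)v\|_4\lesssim|v|$, and $r^{-1/2}\le\sqrt{\beta_U}$. This term is absent if $U$ is empty. In the last term we use $r^{-1/2}\|\delta v\|_4\lesssim\nu(v)$, which follows from Eq. (5) when $b\ge1$ and is trivial when $b=0$. The first term is treated in the same way.

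It remains to prove Eq. (13), which we do by induction on the degree. Degree zero is trivial. For a form $g$ of degree $j\ge1$, reordering with $x_ix_i^\dagger=x_i^\dagger x_i+z_i$ gives

$$[g,g^\dagger]=\sum_{U\ne\emptyset}g_U^\dagger z_Ug_U .$$

For any $i\in U$, the summand equals $[x_i,\,g_U^\dagger x_i^\dagger z_{U\setminus\{i\}}g_U]$. The forms $g_U$ have degree below $j$, so Eq. (14) is available for them. Equations (8), (9), and (11) now give

$$\|\delta g\|_2^2\lesssim L^{j-1}\sum_{U\neq\emptyset}\Bigl[\beta_U|g_U|^2+\sqrt{\beta_U}\,|g_U|\,\nu(g_U)\Bigr]\lesssim L^{j-1}\nu(g)^2 .$$

This completes the induction.

### 4.3. Comparison with the maximally mixed state

Let $g$ have degree $j$, with $1\le j\le k$. Write $g=g^0+x_ig_i$, where $g^0$ acts trivially on qubit $i$. The relations $[x_i^\dagger,z_i]=2x_i^\dagger$, $z_ix_i=x_i$, and $2x_i^\dagger x_i=I-z_i$ imply

$$[x_i^\dagger,\,g_i^\dagger z_ig]=2x_i^\dagger g_i^\dagger g^0-z_ig_i^\dagger g_i=2x_i^\dagger g_i^\dagger g-g_i^\dagger g_i .$$

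Summing over $i$ and using $\sum_ix_ig_i=jg$, we find

$$2j\,g^\dagger g-\sum_ig_i^\dagger g_i=\sum_i[x_i^\dagger,\,g_i^\dagger z_ig]. \tag{16}$$

Put $Q(g)=\tau(Pg^\dagger g)$. We apply Eqs. (8) and (14) to Eq. (16), and then use the Cauchy–Schwarz inequality with Eq. (11) and $\sum_i\beta_i\le3k$:

$$\begin{aligned}
\Bigl|2jQ(g)-\sum_iQ(g_i)\Bigr|&\lesssim L^{j-1/2}\sum_i\sqrt{\beta_i}\Bigl[\sqrt{\beta_i}\,|g_i||g|+\nu(g_i)|g|+|g_i|\nu(g)\Bigr]\\
&\lesssim L^{j-1/2}|g|\,\nu(g).
\end{aligned}$$

In degree zero, $Q(g)=\mu|g|^2$. Since $\sum_i|g_i|\nu(g_i)\lesssim|g|\nu(g)$, induction on $j$ gives

$$\bigl|Q(g)-2^{-j}\mu|g|^2\bigr|\lesssim L^{j-1/2}|g|\,\nu(g). \tag{17}$$

Finally, take $g=f$. Then $Q(f)=0$ and $|f|=1$, so Eq. (12) yields $\mu\lesssim L^{k-1/2}r^{-1/2}$. Together with Eq. (7), this proves Eq. (3).

## 5. One- and two-body interactions

The logarithm arose from multiplication by forms, whose operator norms are not uniformly bounded. For $k\le2$ we can avoid this step.

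### 5.1. Linear forms

Let $h=\sum_lc_lx_l$ with $|h|=1$, and abbreviate $\nu=\nu(h)$. We claim that

$$\mu\lesssim\|hP\|_1+\nu. \tag{18}$$

Put $A_l=c_lx_l+\bar c_lx_l^\dagger$ and $A=\sum_lA_l$, and define the unitaries $W=e^{\mathrm iA/2}$ and $W_l=e^{\mathrm i(A-A_l)/2}$. Equation (9) gives $\|\delta h\|_2\le\nu$, also when a term of $h$ is omitted. Duhamel's formula then gives $\|\delta W_l\|_2\le\nu$.

For $c_l\ne0$, separate the trace of the following single-qubit operator:

$$c_le^{\mathrm iA_l/2}x_l=\tfrac{\mathrm i}2w_lI+c_lB_l,\qquad w_l=|c_l|\sin(|c_l|/2).$$

Here $B_l$ is traceless with $\|B_l\|_\infty\le2$, and $\frac13\le\sum_lw_l\le\frac12$.

Each of $x_l,x_l^\dagger,z_l$ is a multiple of a commutator $[a,b]$ of two of these operators, and $W_l[a,b]=[a,W_lb]$. Equation (8) therefore gives $|\tau(PW_lB_l)|\lesssim\sqrt{\beta_l}(\sqrt{\beta_l}+\nu)$. Summing over $l$ with the Cauchy–Schwarz inequality, we obtain

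$$\tau(PWh)=\frac{\mathrm i}2\sum_lw_l\,\tau(PW_l)+O(\nu). \tag{19}$$

The left-hand side has modulus at most $\|hP\|_1$. To estimate the right-hand side, note that

$$\|h^\dagger P\|_1\le\|Ph^\dagger P\|_1+\|P^\perp h^\dagger P\|_2\le\|hP\|_1+\nu .$$

Since $\|A_lP\|_1\le\mu$, it follows that

$$\operatorname{Re}\tau(PW_l)\ge\mu-\tfrac12\|(A-A_l)P\|_1\ge\tfrac12\mu-\|hP\|_1-\tfrac12\nu .$$

Inserting this into Eq. (19) proves Eq. (18).

For $k=1$, the choice $h=f$ gives Eq. (4). From now on let $k=2$. We will apply Eq. (18) to the derivatives of $f$. This requires the fact that the kernel of $f$ is nearly annihilated by $f^\dagger$:

$$\|f^\dagger P\|_2^2\lesssim1/r. \tag{20}$$

The next three subsections prove Eq. (20).

### 5.2. Nested commutators

Let $\mathrm{Inf}_i(A)$ be the sum of the squared moduli of the Pauli coefficients of $A$ over strings that act on qubit $i$. For $m$-local operators $A$ and $B$,

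$$\|[A,B]\|_2^2\le C_m\,\max_i\mathrm{Inf}_i(A)\;\|B\|_2^2. \tag{21}$$

To see this, fix a Pauli string $\omega$ of weight at most $2m$. Two strings whose product is proportional to $\omega$ have the form $\alpha\gamma$ and $\alpha'\gamma$, with $\alpha,\alpha'$ supported inside the support of $\omega$ and $\gamma$ outside it. There are at most $4^{2m}$ such pairs $(\alpha,\alpha')$, and each pair determines $\omega$. A pair contributes to the commutator only if the supports of $\alpha$ and $\alpha'$ intersect.

Let $a(\alpha)^2$ be the total squared coefficient in $A$ of strings extending $\alpha$, and define $b(\alpha')$ likewise for $B$. The sum over $\gamma$ has modulus at most $2a(\alpha)b(\alpha')$. A string of weight at most $m$ extends at most $2^m$ strings. Squaring and summing therefore bounds $\|[A,B]\|_2^2$ by a constant times $\sum_i\mathrm{Inf}_i(A)\mathrm{Inf}_i(B)$. Since $\sum_i\mathrm{Inf}_i(B)\le m\|B\|_2^2$, Eq. (21) follows.

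Now put $\Gamma=[f,f^\dagger]$. By Eq. (6), $\mathrm{Inf}_i(f)\le1/r$, and so $\|\Gamma\|_2\lesssim r^{-1/2}$. We also have

$$\mathrm{Inf}_i(\Gamma)=\tfrac18\sum_{s=x,y,z}\|[\sigma_s^{(i)},\Gamma]\|_2^2\lesssim r^{-2},$$

by the Jacobi identity, Eq. (21), and $\|[\sigma_s^{(i)},f]\|_2^2\lesssim1/r$.

Define $\phi=r\Gamma$ and $\mathcal DA=[\phi,A]$. The influences of $\phi$ are bounded, so 32 applications of Eq. (21), each with bounded $m$, give

$$\|\phi\|_2\lesssim\sqrt r,\qquad\|\mathcal D^{32}f\|_2\lesssim1. \tag{22}$$

### 5.3. A crude bound on small singular values

For any operator $A$, let $R_\varepsilon(A)=\varepsilon^2(\varepsilon^2+A^\dagger A)^{-1}$. We show that

$$\tau R_\varepsilon(f)\lesssim\varepsilon^{1/8}\qquad\text{for }r^{-1/2}\le\varepsilon\le1. \tag{23}$$

We use Lindeberg's replacement method, in the operator version developed in Refs. [18,19].

The operator $H=f+f^\dagger$ is a real multilinear quadratic polynomial $p$ in the matrices $\sigma_x^{(i)},\sigma_y^{(i)}$. Its squared coefficients sum to $\frac12$, and those involving a given qubit sum to $1/(2r)$. Replace these matrices by independent standard Gaussian variables, one qubit at a time.

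At each step the operator is $H_0+Y$, where $Y$ contains the terms involving the current qubit. The coefficients of that qubit's two variables are sums of commuting, independent, centered terms with total variance $O(1/r)$. Hence $\mathbb E\,\tau(Y^4)\lesssim r^{-2}$, both before and after the replacement.

Consider the function $s\mapsto\mathbb E\,\tau\,e^{\mathrm it(H_0+sY)}$. Its Taylor coefficients at $s=0$ up to second order are unchanged by the replacement, because $\tau(\sigma_a)=0$ and $\tau(\sigma_a\sigma_b)=\delta_{ab}$. By Duhamel's formula and Hölder's inequality, its third derivative has modulus at most $|t|^3\,\mathbb E\|Y\|_3^3\lesssim|t|^3r^{-3/2}$. Summing over the $2r$ qubits gives

$$\bigl|\tau\,e^{\mathrm itH}-\mathbb E\,e^{\mathrm itp}\bigr|\lesssim|t|^3r^{-1/2}.$$

The eigenvalues $\lambda_a$ of the symmetric matrix of $p$ satisfy $\sum_a\lambda_a^2=\frac14$. Therefore

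$$|\mathbb E\,e^{\mathrm itp}|=\prod_a(1+4t^2\lambda_a^2)^{-1/4}\le(1+t^2)^{-1/4}.$$

Integrating against $\frac\eta2e^{-\eta|t|}$, we find $\tau R_\eta(H)\lesssim\eta^{1/2}+\eta^{-3}r^{-1/2}$ for every $\eta>0$.

To return to $f$, write $R=R_\varepsilon(f)$. Since $H^2\le4f^\dagger f+2\Gamma$, we have $\tau(RH^2)\le4\varepsilon^2+2\|\Gamma\|_2\lesssim\varepsilon$. The inequality $I\le R_\eta(H)+\eta^{-2}H^2$ then gives

$$\tau R\lesssim\eta^{1/2}+\eta^{-3}\varepsilon+\eta^{-2}\varepsilon .$$

Choosing $\eta=\varepsilon^{1/4}$ proves Eq. (23).

### 5.4. Convexity of the regularized determinant

Define $\Phi_\varepsilon(A)=\tau\ln(\varepsilon^2+A^\dagger A)$. The bound $\|A(\varepsilon^2+A^\dagger A)^{-1}\|_\infty\le1/(2\varepsilon)$, combined with differentiation and with the resolvent identity respectively, gives

$$|\Phi_\varepsilon(A)-\Phi_\varepsilon(B)|\le\frac{\|A-B\|_2}\varepsilon,\qquad\|R_\varepsilon(A)-R_\varepsilon(B)\|_2\le\frac{\|A-B\|_2}\varepsilon. \tag{24}$$

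The function $t\mapsto\Phi_\varepsilon(e^{t\mathcal D}A)$ is convex. Indeed, by the Cauchy–Binet formula, $\det(\varepsilon^2+A^\dagger A)$ is a positive combination of squared moduli of minors of $A$. In an eigenbasis of $\phi$, each minor of $e^{t\mathcal D}A=e^{t\phi}Ae^{-t\phi}$ depends exponentially on $t$, and the logarithm of a positive sum of exponentials is convex. Direct differentiation gives

$$\frac{d}{dt}\Phi_\varepsilon(e^{t\mathcal D}A)\Big|_{t=0}=2\tau\bigl(\phi\,[R_\varepsilon(A)-R_\varepsilon(A^\dagger)]\bigr). \tag{25}$$

We bound this derivative by descending through the scales $\varepsilon_j=2^{-j}$, $0\le j\le J$, where $r^{-1/2}\le\varepsilon_J<2r^{-1/2}$. Put $t_j=\varepsilon_j^{1/16}$.

The map $\mathcal D$ is self-adjoint for the Hilbert–Schmidt inner product. Let $f^{(j)}$ be the projection of $f$ onto its spectral interval $[-1/t_j,1/t_j]$. By Eq. (22),

$$\|f^{(j)}-f\|_2\le t_j^{32}\|\mathcal D^{32}f\|_2\lesssim\varepsilon_j^2. \tag{26}$$

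Consider the slopes

$$s_j=\frac{\Phi_{\varepsilon_j}(e^{t_j\mathcal D}f^{(j)})-\Phi_{\varepsilon_j}(f^{(j)})}{t_j}.$$

Since $0\le\Phi_1(A)\le\|A\|_2^2$, we have $s_0\le e^2$.

The map $e^{t_j\mathcal D}$ enlarges the norm of $f^{(j+1)}-f^{(j)}$ by at most $e^2$. Because $\Phi_\varepsilon$ increases with $\varepsilon$, Eqs. (24) and (26) give

$$\Phi_{\varepsilon_{j+1}}(e^{t_j\mathcal D}f^{(j+1)})\le\Phi_{\varepsilon_j}(e^{t_j\mathcal D}f^{(j)})+O(\varepsilon_j).$$

Moreover, $\varepsilon\,\partial_\varepsilon\Phi_\varepsilon(f)=2\tau R_\varepsilon(f)$. Hence Eqs. (23), (24), and (26) give

$$\Phi_{\varepsilon_{j+1}}(f^{(j+1)})\ge\Phi_{\varepsilon_j}(f^{(j)})-O(\varepsilon_j^{1/8}).$$

By convexity, $s_{j+1}$ can only increase if its step $t_{j+1}$ is replaced by $t_j$. Subtracting the last two inequalities therefore yields $s_{j+1}\le s_j+O(\varepsilon_j^{1/16})$. The errors are summable, so $s_J\lesssim1$.

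Again by convexity, the derivative (25) for $A=f^{(J)}$ and $\varepsilon=\varepsilon_J$ is at most $s_J$. Replacing $f^{(J)}$ by $f$ changes this derivative by $O(\sqrt r\,\varepsilon_J)=O(1)$, by Eqs. (22), (24), and (26). Thus, with $\varepsilon=\varepsilon_J$,

$$\tau\bigl((ff^\dagger-f^\dagger f)\,[R_\varepsilon(f)-R_\varepsilon(f^\dagger)]\bigr)\lesssim1/r .$$

Expand the left-hand side. Each of the two negative terms has modulus at most $\varepsilon^2<4/r$. One of the two nonnegative terms is $\tau(ff^\dagger R_\varepsilon(f))$, which is at least $\tau(ff^\dagger P)$ because $R_\varepsilon(f)\ge P$. This proves Eq. (20).

### 5.5. The optimal bound

From $[x_i^\dagger,f]=-z_if_i$, $fP=0$, and $f_iP=Pf_iP$ we obtain the factorization

$$f_iP=(Pz_if)\,(P^\perp x_i^\dagger P).$$

Since $z_if=fz_i+2x_if_i$, Eqs. (6) and (20) give $\|Pz_if\|_2\lesssim r^{-1/2}$. By Eq. (9), the second factor has 2-norm at most $\sqrt{\beta_i}$.

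The linear forms $h^{(i)}=\sqrt r\,f_i$ therefore satisfy

$$|h^{(i)}|=1,\qquad\|h^{(i)}P\|_1\lesssim\sqrt{\beta_i},\qquad\sum_i\nu(h^{(i)})^2=r\,\nu(f)^2\le6,$$

where we used Eqs. (11) and (12). Averaging Eq. (18) over the $2r$ qubits gives

$$\mu\lesssim\frac1{2r}\sum_i\Bigl[\sqrt{\beta_i}+\nu(h^{(i)})\Bigr]\lesssim\frac1{\sqrt r}.$$

This proves Eq. (4) and completes the proof of the theorem.

## 6. Concluding remarks

Collective dephasing is a highly symmetric special case, yet its deficit of $\frac12\log_2N$ qubits is, to leading order, the smallest that any extensive few-body coupling allows. Reservoir engineering cannot reduce this deficit as long as the resulting coupling remains extensive and of bounded locality.

The theorem can also be read in reverse. If a two-body coupling operator admits a DFS occupying a fraction $\epsilon$ of Hilbert space, then Eq. (4) shows that a maximal family of disjoint two-body terms has $O(\epsilon^{-2})$ members. Hence some set of $O(\epsilon^{-2})$ qubits meets every two-body term, however large $N$ may be.

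We have not removed the logarithmic factor for $k\ge3$. It is absent for diagonal couplings [13], and whether noncommuting terms can make it necessary remains open. Our results also concern exact protection only. The last example of Sec. 2.2 shows that a bound on nearly degenerate subspaces would need additional assumptions on the coupling strengths.
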